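# Arbitrary and volume-law entangled attractors in a periodically driven non-Hermitian two-band Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-band Bose-Hubbard chain with a lossy upper band is treated analytically, with a time-periodic Stark force as the only control. For all numbers $N\ge2$ of atoms and $L\ge2$ of sites, we prove that the one-period propagator can be any invertible matrix up to a scalar. Every state, including those of maximal left-right entanglement, is therefore the unique attractor of some force. For on-site dipole coupling and unit filling we also construct forces explicitly. One has period $O(L)$ and a size-independent convergence rate, and produces $2\lfloor L/2\rfloor$ Bell pairs across the centre once per period. Another, for even $L$, maintains $L$ ebits across the centre at all times. Its period, amplitude and convergence time are polynomial in $L$.

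## I. Introduction

A lossy lattice gas conditioned on keeping all its atoms relaxes to its longest-lived state, and a periodic drive can change which state that is. Parra-Murillo et al. [1] studied this effect in a two-band Wannier-Stark chain with upper-band loss and a cosine force. They found Bell-like asymptotic states numerically for $N=L=2,4,6$, and none for odd sizes. These states have one atom per site, so they hold at most $L/2$ ebits between the two halves. A later study of a constrained model [2] recovered the two-site Bell state but no comparable structure on four sites. To our knowledge, no entangled attractor has been established in this model at general size.

Stronger results exist for systems with more resources. Nested Bell pairs, or rainbow states, can be stabilized without postselection by reservoirs attached to selected sites [3–6]. They can also be produced unitarily by alternating swaps in a superlattice [7], and a driving field can select the active bonds [8]. Bosonic superlattices are unitarily universal when several global couplings are controlled independently [9], and linear optics can be made universal by adding an interaction [10]. Nonunitary operations have been studied as additions to an already universal gate set [11].

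In this paper we keep the resources of Ref. [1]: one scalar force, with uniform loss and interactions that are always on. Only the waveform is freed. Theorem 1 classifies all one-period propagators at every size, for parameters that include those of Ref. [1]. Theorems 2 and 3 give explicit attractors at polynomial cost when the dipole coupling is on-site. For even $L$ these carry twice the largest entanglement entropy available to the states of Ref. [1]. The constructions borrow the swap network of Ref. [7] and the bond selection of Ref. [8].

Section II defines the model and sorts its couplings by frequency. Section III states and proves the results, and Sec. IV concludes with their limitations.

## II. Non-Hermitian two-band Hamiltonian

We first fix the model and the notion of an attractor, and then pass to a basis adapted to the force.

### A. The driven Wannier-Stark chain

We consider $N$ bosons on an open chain of $L$ sites, with Hilbert-space dimension $D=\binom{N+2L-1}{N}$. The Hamiltonian of Ref. [1], with equal interaction constants, is

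$$\hat H_{\rm eff}(t)=\hat H_0+F(t)\hat X-i\gamma\hat N_b, \tag{1}$$

$$\hat H_0=\sum_{\alpha=a,b}\sum_l J_\alpha(\hat\alpha^\dagger_{l+1}\hat\alpha_l+{\rm h.c.})+\Delta\hat S+\hat V,$$

$$\hat V=\frac U2\sum_l\big(\hat a_l^{\dagger2}\hat a_l^2+\hat b_l^{\dagger2}\hat b_l^2+\hat a_l^{\dagger2}\hat b_l^2+\hat b_l^{\dagger2}\hat a_l^2+4\hat n^a_l\hat n^b_l\big),$$

$$\hat X=\sum_l\Big(l-\frac{L+1}2\Big)(\hat n^a_l+\hat n^b_l)+\sum_l\sum_{\mu=0,\pm1}c_\mu(\hat b^\dagger_{l+\mu}\hat a_l+{\rm h.c.}).$$

Here $\hat N_b=\sum_l\hat n_l^b$ and $\hat S=\hat N_b-N/2$. Throughout we assume

$$\gamma,\Delta,U>0,\qquad J_a\ne J_b,\qquad c_{-1}=c_1,\qquad 3c_1^2<|c_0|<\tfrac16 . \tag{2}$$

The values of Ref. [1] satisfy these conditions: $\Delta=0.1$, $U=0.034$, $J_b=-J_a=0.006$, $c_0=-0.098$ and $c_1=0.035$.

Let $\mathcal U(t)$ be the propagator for a force of period $T$. Write the moduli of the eigenvalues of $\mathcal U(T)$ as $e^{-\Gamma_jT/2}$, with $\Gamma_0\le\Gamma_1\le\cdots$. If $\Gamma_0<\Gamma_1$, we call the slowest Floquet state the *attractor*. After normalization, every initial state outside one hyperplane converges to it, up to a phase, at a rate set by $\Gamma_1-\Gamma_0$.

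Since ${\rm tr}\,\hat S=0$, Liouville's formula gives

$$|\det\mathcal U(T)|=e^{-\gamma NDT/2}. \tag{3}$$

The mean decay rate is thus $\gamma N$. A Floquet state with mean population inversion $\overline W=2\overline{\langle\hat S\rangle}$ has $\Gamma=\gamma(N+\overline W)$. Hence the nearly balanced states of Ref. [1] decay at nearly the mean rate, and an attractor must have $\overline W<0$.

As in Ref. [1], we use the negativity $E_{\mathcal N}$ [12]. For a pure state with Schmidt weights $p_i$, one has $2E_{\mathcal N}+1=(\sum_i\sqrt{p_i})^2$. Its overlap with a state having $r$ equal Schmidt weights is at most $r^{-1/2}\sum_i\sqrt{p_i}$. If it lies within distance $\epsilon$ of such a state, then

$$2E_{\mathcal N}+1\ge(1-\epsilon^2)\,r. \tag{4}$$

### B. Double-well basis and resonant couplings

We call the modes $\hat d_{l\pm}=(\hat a_l\pm\hat b_l)/\sqrt2$ *wells*. In this basis

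$$\hat V=U\sum_{l,\pm}\hat n_{l\pm}(\hat n_{l\pm}-1). \tag{5}$$

Introduce the $L\times L$ matrices $\ell={\rm diag}(l-\frac{L+1}2)$, $P=\sum_l|l+1\rangle\langle l|$ and $K=P+P^T$, and the reflection $R:l\mapsto L+1-l$. For a matrix $p$ put $\hat E_\pm(p)=\hat d_\pm^\dagger\,p\,\hat d_\mp$. Then $\hat H_{\rm eff}=\hat A+F\hat X-i\gamma N/2$, where

$$\hat A=\hat V+J'\hat K_0+\hat E_+(m)+\hat E_-(m),\qquad \hat X=\sum_\pm\hat d_\pm^\dagger(\ell\pm c_0\pm c_1K)\hat d_\pm . \tag{6}$$

Here $\hat K_0=\sum_\pm\hat d^\dagger_\pm K\hat d_\pm$ and

$$m=-\frac z2+JK,\qquad z=\Delta-i\gamma,\qquad J=\frac{J_a-J_b}2,\qquad J'=\frac{J_a+J_b}2 .$$

We call $e^{\gamma Nt/2}\mathcal U(t)$ the *reduced propagator*. An operator $\hat Y$ has *frequency* $\nu$ if $[\hat X,\hat Y]=\nu\hat Y$.

The eigenvalues of $\ell\pm c_1K$ lie within $c_1^2$ of those of $\ell$. To see this, take the anti-Hermitian matrix $y=c_1(P-P^T)$. Since $[y,\ell]=-c_1K$,

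$$\frac d{dt}\,e^{ty}(\ell+tc_1K)e^{-ty}=2tc_1^2\,e^{ty}[P,P^T]e^{-ty}.$$

The integral over $[0,1]$ has norm at most $c_1^2$, and Weyl's inequality applies. The other sign is identical.

The frequencies of $\hat V+J'\hat K_0$ therefore lie within $4c_1^2$ of $\mathbb Z$. Those of any $\hat E_\pm(p)$ lie within $2c_1^2$ of $\mathbb Z\pm2c_0$. By Eq. (2), **these three sets are disjoint**. In particular, $\hat S=-[\hat E_+(1)+\hat E_-(1)]/2$ has no component at frequency zero.

## III. Drive-selected asymptotic states and their entanglement

### A. Every state is an attractor

**Theorem 1.** *Let $N,L\ge2$. For every $G\in SL(D,\mathbb C)$ there is a piecewise constant periodic force such that $\mathcal U(T)=e^{i\phi}e^{-\gamma NT/2}G$ for some real $\phi$.*

By Eq. (3), every one-period propagator has this form, so the classification is complete.

*Proof.* Let $\mathfrak g$ be the complex Lie algebra generated by $\hat X$, $\hat A$ and the identity. It contains every frequency component of each of its elements. By Sec. II B it contains $\hat V+J'\hat K_0$, $\hat E_+(m)$ and $\hat E_-(m)$ separately.

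*Step 1: one-body operators.* We have

$$[\hat X,\hat E_\pm(p)]=\hat E_\pm(\pm2c_0p+\mathcal D_\pm p),\qquad \mathcal D_\pm p=[\ell,p]\pm c_1\{K,p\}.$$

The maps $\mathcal D_\pm$ are self-adjoint for the Hilbert-Schmidt product. If $c_1\neq0$, then

$$m=\Big(-\frac z2\pm\frac J{2c_1}\mathcal D_\pm\Big)1 .$$

The map in parentheses is invertible because $z$ is not real, and its inverse is a polynomial in $\mathcal D_\pm$. If $c_1=0$, then $-z/2$ is the component of $m$ in $\ker\mathcal D_\pm$. In both cases $\hat E_\pm(1)\in\mathfrak g$, and hence $\hat E_\pm(K)\in\mathfrak g$.

Next,

$$[\hat E_+(p),\hat E_-(q)]=\hat d_+^\dagger pq\,\hat d_+-\hat d_-^\dagger qp\,\hat d_- . \tag{7}$$

It follows that $[[\hat E_+(K),\hat E_-(K)],\hat E_\pm(1)]=\pm2\hat E_\pm(K^2)$. Since $\mathcal D_\pm K=P-P^T\pm2c_1K^2$, both $\hat E_\pm(P)$ and $\hat E_\pm(P^T)$ lie in $\mathfrak g$.

Relabel $\hat u_l=\hat d_{l+}$ and $\hat v_l=\hat d_{L+1-l,-}$. The algebra $\mathfrak{sp}(2L,\mathbb C)$ is spanned by

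$$\hat\Lambda(y)=\hat u^\dagger y\hat u-\hat v^\dagger y^T\hat v,\qquad \hat u^\dagger B\hat v,\qquad \hat v^\dagger B\hat u,$$

with $y$ arbitrary and $B$ symmetric. For $p,q\in\{1,P,P^T\}$ we have $RpR=p^T$, so Eq. (7) equals $\hat\Lambda(pq)$. Thus $\mathfrak g$ contains $\hat\Lambda(y)$ for $y=P$, $P^T$ and $1-PP^T=|1\rangle\langle1|$.

These matrices generate $\mathfrak{gl}(L)$. Indeed, commutators with $|1\rangle\langle1|$ give $|2\rangle\langle1|$ and $|1\rangle\langle2|$, then $|2\rangle\langle2|$, and one continues by induction. The algebra $\mathfrak{gl}(L)$ acts irreducibly on each of the two spaces of symmetric $B$. These spaces contain $\hat E_\pm(1)$, which have $B=R$. Hence $\mathfrak{sp}(2L,\mathbb C)\subset\mathfrak g$.

*Step 2: many-body operators.* Put $\hat e=\hat u_1^\dagger\hat v_1$ and $\hat h=[\hat e,\hat e^\dagger]$. Direct calculation with Eq. (5) gives

$$[\hat e,[\hat e,\hat V+J'\hat K_0]]=4U\hat e^2,\qquad[\hat e^2,\hat e^\dagger]=\{\hat e,\hat h\},\qquad[\{\hat e,\hat h\},\hat e^k]=4k\,\hat e^{k+1}.$$

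So $\mathfrak g$ contains $\{\hat e,\hat h\}$ and $\hat e^N$. Exchanging $\hat u_1$ and $\hat v_1$ shows that it also contains their adjoints.

Let $|k\rangle$ have $k$ atoms in $u_1$ and $N-k$ in $v_1$. Then $\hat e^N=N!\,|N\rangle\langle0|$, so $\hat Z=|N\rangle\langle N|-|0\rangle\langle0|\in\mathfrak g$. The components of $\hat e$ and $\{\hat e,\hat h\}$ with eigenvalue $1$ under $[\hat Z,\cdot\,]$ are

$$\sqrt N\big(|N\rangle\langle N-1|+|1\rangle\langle0|\big),\qquad (2N-2)\sqrt N\big(|N\rangle\langle N-1|-|1\rangle\langle0|\big).$$

Thus $|1\rangle\langle0|\in\mathfrak g$, and likewise $|0\rangle\langle1|\in\mathfrak g$. Consequently $\mathfrak g\supset\mathfrak{sl}(\mathcal W)$ for the three-dimensional space $\mathcal W={\rm span}\{|0\rangle,|1\rangle,|N\rangle\}$.

Under $\mathfrak{sl}(\mathcal W)$, the block ${\rm Hom}(\mathcal W,\mathcal W^\perp)$ consists of copies of $\mathcal W^*$. This representation occurs in no other block, because $\dim\mathcal W=3$. Therefore $\mathfrak g$ contains this block of each of its elements, and these blocks form ${\rm Hom}(\mathcal W,\mathcal Y)$ for some subspace $\mathcal Y\subset\mathcal W^\perp$. So every $\hat Y\in\mathfrak g$ maps $\mathcal W$ into $\mathcal W\oplus\mathcal Y$.

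For $y\in\mathcal Y$ and a unit vector $w\in\mathcal W$, apply $[\hat Y,|y\rangle\langle w|]\in\mathfrak g$ to $w$. This shows that $\hat Yy\in\mathcal W\oplus\mathcal Y$, so this subspace is invariant. The $N$-boson space ${\rm Sym}^N\mathbb C^{2L}$ is irreducible under $\mathfrak{sp}(2L,\mathbb C)$ [13], and hence $\mathcal Y=\mathcal W^\perp$. The same argument for $\mathfrak g^\dagger$ gives the opposite block. The two blocks generate $\mathfrak{sl}(D,\mathbb C)$.

*Step 3: the real algebra.* Subtract from $\hat A$ its real mean value ${\rm tr}\,\hat A/D$, which only changes $\phi$. The operator $\hat X$ is already traceless. Let $\mathfrak r$ be the real Lie algebra generated by $i\hat A$ and $i\hat X$. By Step 2, $\mathfrak r+i\mathfrak r=\mathfrak{sl}(D,\mathbb C)$.

The intersection $\mathfrak r\cap i\mathfrak r$ is an ideal. Hence $\mathfrak r$ is either the whole algebra or a real form of it. On a real form the Killing form is real, whereas

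$${\rm Im\,tr}\,\hat A^2=-2\gamma\,{\rm tr}(\hat H_0\hat S)=-2\gamma\Delta\,{\rm tr}\,\hat S^2\ne0 .$$

Here the hopping has no diagonal elements, and $\hat V$ is even under $a\leftrightarrow b$ while $\hat S$ is odd. Thus $\mathfrak r=\mathfrak{sl}(D,\mathbb C)$.

*Step 4: reversing the drift.* The group is noncompact, so the rank condition alone is insufficient. We use the saturation method of Jurdjevic and Kupka [14]. Let $\mathcal S$ be the semigroup of reduced propagators. Let $\mathcal C$ be the set of $\hat Y$ with $e^{-it\hat Y}\in\overline{\mathcal S}$ for all $t\ge0$. By Trotter's formula, $\mathcal C$ is a closed convex cone.

Short strong pulses give $\pm\hat X\in\mathcal C$. Therefore $\mathcal C$ contains

$$\hat A_\theta=e^{i\theta\hat X}\hat Ae^{-i\theta\hat X}=\sum_\nu e^{i\nu\theta}\hat A^{(\nu)}$$

and its mean over $\theta$, which is $\hat A^{(0)}$. This mean is Hermitian because $\hat S$ has no zero-frequency component. Unitary evolution in finite dimension is recurrent, so $-\hat A^{(0)}\in\mathcal C$.

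Averaging with the weight $1-\cos\nu\theta\ge0$ gives $\hat A^{(0)}-\frac12(\hat A^{(\nu)}+\hat A^{(-\nu)})\in\mathcal C$ for each $\nu>0$. Taking positive combinations, we obtain $-\hat A\in\mathcal C$. By Step 3, $\overline{\mathcal S}=SL(D,\mathbb C)$.

Krener's theorem states that the attainable set of a bracket-generating system has nonempty interior [15]. Let $\mathcal O$ be the interior of $\mathcal S$. The open set $G\mathcal O^{-1}$ meets the dense set $\mathcal S$, so $G\in\mathcal S\mathcal O\subset\mathcal S$. ∎

To make a given state $\Psi$ the attractor, choose $G\propto\Pi+q(1-\Pi)$, where $\Pi$ is a rank-one projector onto $\Psi$ and $0<q<1$. The contraction $q$ per period is arbitrary. The exceptional hyperplane $\ker\Pi$ can avoid any finite list of initial states. In the same way, any subspace can be made attracting, with any prescribed unitary acting on it each period. There is no parity restriction.

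For even $L$, the largest Schmidt rank across the centre is

$$r=\sum_{n=0}^N\min(D_n,D_{N-n}),\qquad D_n=\binom{n+L-1}{n}.$$

Theorem 1 attains the corresponding maximal negativity $(r-1)/2$ stroboscopically. For $N=L=2,4,6$ the ranks are $4,20,112$. States with one atom per site have rank at most $2,4,8$.

The theorem extends to almost all unequal interaction constants $(U_a,U_b,U_x)$ of Ref. [1]. The rank condition of Step 3 holds wherever a certain polynomial in these constants is nonzero, and we have exhibited such a point. Step 4 uses only the Hermiticity of $\hat H_0$.

### B. Elementary stages of an explicit drive

Theorem 1 does not bound the period or the amplitude. For explicit constructions we assume from now on that

$$N=L,\qquad c_1=0,\qquad 1/(2c_0)\notin\mathbb Z. \tag{8}$$

The value $c_0=-0.098$ is allowed. Implied constants depend only on the parameters in Eq. (2). Now $\hat X$ commutes with $\hat V$, and

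$$\hat A=\hat V+z\hat S+J'\hat K_0+J\hat K_A+J\hat K_B,$$

$$\hat K_A=\sum_l\hat d^\dagger_{l+1,-}\hat d_{l+}+{\rm h.c.},\qquad\hat K_B=\sum_l\hat d^\dagger_{l+1,+}\hat d_{l-}+{\rm h.c.}$$

The last four terms of $\hat A$ have frequencies $\pm2c_0$, $\pm1$, $\pm(1-2c_0)$ and $\pm(1+2c_0)$, respectively. Also $\|\hat A\|=O(L^2)$.

**Lemma 1 (selection).** *Let $\hat H=\hat V+f\hat B$ with $\hat B\in\{z\hat S,J\hat K_A,J\hat K_B\}$ and $|f|\le1$. Let $w\ge0$ be the largest eigenvalue of $(\hat H-\hat H^\dagger)/2i$. Suppose $t/\delta$ is an integer, $L^4\delta(1+t)\le1$ and $F_{\max}\ge\delta^{-2}$. There is a force with values $0,\pm F_{\max}$ and duration $t[1+O(\delta)]$ whose reduced propagator is*

$$e^{-it\hat H}+O(L^4\delta\,t\,e^{wt}).$$

*At intermediate times the reduced propagator has the form $e^{-i\theta\hat X}e^{-it'\hat H}+O(L^4\delta(1+t)e^{wt})$ with $0\le t'\le t$.*

*Proof.* Let $\nu_0>0$ be the frequency of $\hat B$. By Eqs. (2) and (8), none of the other three positive frequencies $\nu$ is an integer multiple of $\nu_0$. For each of them, choose an integer $k$ with $C=\cos(2\pi k\nu/\nu_0)\le0$. Define a random angle equal to $\pm2\pi k/\nu_0$, each with probability $1/[2(1-C)]$, and to $0$ otherwise. Its characteristic function is $1$ at $\nu_0$ and $0$ at $\nu$.

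Add these three angles independently, together with a fourth equal to $\pm(\arccos f)/\nu_0$ with equal probabilities. The sum takes at most 54 values $\theta_j$, with probabilities $p_j$, and $\sum_jp_j\hat A_{\theta_j}=\hat H$.

In the frame rotating with $\theta(t)=\int_0^tF$, the generator is $\hat A_{\theta(t)}$. Move $\theta$ through the values $\theta_j$ using $F=\pm F_{\max}$, wait at each for a time $p_j\delta$, and return to $0$. The moves take total time $O(\delta^2)$. The Dyson series for this sequence gives $e^{-i\delta\hat H}+O(L^4\delta^2)$. Repeat it $t/\delta$ times and telescope, using $\|e^{-i\delta\hat H}\|\le e^{w\delta}$. An unfinished sequence contributes a further relative error $O(L^2\delta)$. ∎

The next lemma supplies the contraction. Its proof uses a modified norm, as in hypocoercivity theory [16].

**Lemma 2 (filter).** *Group the $2L$ wells into $L$ pairs in any way. For each pair choose a sign $\omega$ and form the modes $\hat a',\hat b'=(\hat d\pm\omega\hat d')/\sqrt2$. Let $\hat N'$ count the atoms in the $b'$ modes, and set*

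$$\Phi=\prod\hat a'^\dagger|{\rm vac}\rangle,\qquad\mathcal F(t)=e^{-it(\hat V+\zeta\hat N')},\qquad{\rm Im}\,\zeta=-g<0.$$

*Then $\mathcal F(t)$ is a contraction that fixes $\Phi$ and preserves $\Phi^\perp$. Its norm on $\Phi^\perp$ is at most $1/4$ for $t\ge t_0$, where $t_0$ depends only on $U$ and $\zeta$.*

*Proof.* The occupation of each pair is conserved, and $\mathcal F$ is a tensor product of contractions. If every pair holds one atom, then $\hat V=0$ and the norm orthogonal to $\Phi$ is $e^{-gt}$. Every other sector has a pair with $n\ge2$ atoms, and it suffices to bound that factor.

In the primed modes $\hat V$ has its original two-band form. Let $\psi_k$ be the amplitude for $k$ atoms in $b'$. After removing a real constant from the generator,

$$i\dot\psi_0=v\psi_2,\qquad i\dot\psi_2=v\psi_0+[2\zeta+2U(n-2)]\psi_2+v'\psi_4,$$

where $v=U\sqrt{n(n-1)/2}\ge U$ and $v'=U\sqrt{3(n-2)(n-3)}$.

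Put $y^2=\sum_{k\ge1}|\psi_k|^2$ and $\beta=6+2|\zeta|/U$. Since $2U(n-2)/v\le2\sqrt2$ and $v'/v\le\sqrt6$,

$$\frac1v\frac d{dt}{\rm Im}(\bar\psi_0\psi_2)\le y^2-|\psi_0|^2+\beta|\psi_0|y\le\Big(1+\frac{\beta^2}2\Big)y^2-\frac12|\psi_0|^2 .$$

Also $d\|\psi\|^2/dt\le-2gy^2$. Define

$$\kappa=\min\Big\{U,\frac{4g}{3+\beta^2}\Big\},\qquad\mathcal L=\|\psi\|^2+\frac\kappa v\,{\rm Im}(\bar\psi_0\psi_2).$$

Then $\frac12\|\psi\|^2\le\mathcal L\le\frac32\|\psi\|^2$ and $\dot{\mathcal L}\le-\frac\kappa2\|\psi\|^2\le-\frac\kappa3\mathcal L$. Hence $\|\psi(t)\|^2\le3e^{-\kappa t/3}\|\psi(0)\|^2$ for every $n\ge2$. We may take $t_0=(3/\kappa)\ln48$. ∎

**Lemma 3 (stability).** *Suppose $G$ fixes a unit vector $\Phi$ up to a phase and preserves $\Phi^\perp$, with norm at most $1/4$ there. Let $\|\tilde G-G\|\le\eta$, with $\eta$ below an absolute constant. Then $\tilde G$ has a simple eigenvalue $\lambda$ with $|\lambda|=1+O(\eta)$ and spectral projector $\Pi=|\Phi\rangle\langle\Phi|+O(\eta)$. Moreover, $\|\lambda^{-n}\tilde G^n-\Pi\|\le2^{-n}$ for $n\ge1$.*

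*Proof.* On the circle of radius $1/4$ around the unimodular eigenvalue, the resolvent of $G$ has norm at most $4$. The Neumann series and the Riesz integral give the statements about $\lambda$ and $\Pi$. Then $\|\tilde G(1-\Pi)\|\le\frac14+O(\eta)\le|\lambda|/2$. ∎

Finally, consider the alternating swap layers $e^{-i\pi\hat K_A/2},e^{-i\pi\hat K_B/2},\dots$, starting with $A$. After $j$ layers, give the well $(l,\pm)$ the label

$$r=\pm(-1)^j\big(l-\tfrac12\big)\pmod{2L}. \tag{9}$$

For $-L<r<L$, this well is on site $|r|+\frac12$. Each layer sends $r$ to $r+1$. The amplitude is $-i$, except at the two unpaired end wells, where it is $1$. These exceptions are the steps in which $r$ passes $0$ or $L$.

By a *Bell pair* we mean one atom shared equally between two wells. The Mott state $\Phi_M=\prod_l\hat a_l^\dagger|{\rm vac}\rangle$ consists of $L$ Bell pairs on the wells $\pm r$.

### C. Fast convergence at every size

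**Theorem 2.** *Assume Eq. (8) and $L\ge2$. Let $s=\lfloor L/2\rfloor$, let $n_f\ge L$ be an integer, and let $\epsilon>0$ be small. There is an explicit force with values $0,\pm F_{\max}$, where $F_{\max}=O(L^8n_f^2/\epsilon^2)$, and period $T=\Theta(n_f)$ such that:*

1. *At the start of each period, the attractor is within $\epsilon$ of a product of $L$ Bell pairs, of which $2s$ cross the cut after site $s$.*
2. *$\Gamma_1-\Gamma_0\ge c$, where $c>0$ is independent of $L$, $n_f$ and $\epsilon$.*
3. *$\Gamma_0=O(L^2/n_f)$.*

*Proof.* We first obtain exact swaps at finite $U$ by making two Rabi frequencies commensurate, a device familiar from collisional gates [17]. Choose $k\equiv1\pmod4$, $k\ge5$, large enough that

$$j=\frac{Uk}{k^2-1}\le|J|,\qquad\text{and put}\qquad\tau=\frac{\pi(k^2-1)}{2U}.$$

Consider $e^{-i\tau(\hat V\pm j\hat K_{A,B})}$ on one bond. Since $j\tau=k\pi/2$, it transfers a single atom with amplitude $\mp i$. On the span of $|1,1\rangle$ and $(|2,0\rangle+|0,2\rangle)/\sqrt2$, the generator is

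$$\begin{pmatrix}0&\pm2j\\\pm2j&2U\end{pmatrix}.$$

Its eigenvalues, multiplied by $\tau$, are $\pi k^2$ and $-\pi$. So $|1,1\rangle$ acquires the factor $-1$. On states with at most one atom per well, the evolution therefore equals $e^{\mp i\pi\hat K_{A,B}/2}$ exactly and creates no double occupancy.

Let $\hat\Sigma_+$ consist of $s$ alternating layers with coupling $+j$. Let $\hat\Sigma_-$ consist of the same layers in reverse order with $-j$. Both are unitary, and $\hat\Sigma_-\Psi=\Phi_M$ for $\Psi=\hat\Sigma_+\Phi_M$.

By Eq. (9), the pairs of $\Psi$ occupy the wells $s\pm r$ with $0<r<L$. The well $s+r$ is always to the right of the cut. The well $s-r$ is to its left exactly when $r<2s$. Thus $2s$ pairs cross the cut.

One period consists of $\hat\Sigma_-$, then $n_f$ stages of duration $t_0$ with generator $\hat V+z\hat S$, and then $\hat\Sigma_+$. With the loss term $-i\gamma N/2$ restored, each middle stage is $\mathcal F(t_0)$ up to a phase, with $\hat N'=\hat N_b$ and $\zeta=z$. Up to a phase, the ideal propagator is therefore $e^{-\gamma Ns\tau}G$, where

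$$G=\hat\Sigma_+\mathcal F(t_0)^{n_f}\hat\Sigma_- .$$

By Lemma 2, $G$ satisfies the hypothesis of Lemma 3 with the vector $\Psi$.

Implement each stage by Lemma 1, with $\delta$ a small multiple of $\epsilon/(L^4n_f)$. Each of the $2s+n_f$ factors of $G$ is a contraction and acquires an error $O(\epsilon/n_f)$. The actual operator $\tilde G$ is within $O(\epsilon)$ of $G$. Lemma 3 gives statement 1, and it gives $\Gamma_0T=2\gamma Ns\tau+O(\epsilon)$, which proves statement 3.

For statement 2 we use the norm of the exterior square. It equals the product of the two largest singular values and is submultiplicative. It is at most $1/3$ for each perturbed filter stage, and at most $1+O(\epsilon)$ for all swap layers together. The two leading eigenvalues of $\tilde G$ therefore satisfy

$$|\lambda_0\lambda_1|\le[1+O(\epsilon)]\,3^{-n_f},\qquad|\lambda_0|=1+O(\epsilon).$$

For small $\epsilon$ this gives $|\lambda_1/\lambda_0|\le2^{-n_f}$. Thus $\Gamma_1-\Gamma_0\ge2n_f\ln2/T$, while $T\le n_f(\tau+t_0)[1+O(\delta)]$. ∎

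The choice $n_f=L$ gives a period linear in $L$. Larger $n_f$ makes the decay rate arbitrarily small without closing the gap. If the drive starts at the filter stage, Lemma 3 shows that the basin contains every state whose overlap with $\Phi_M$ exceeds a constant times $\epsilon$.

### D. Volume-law entanglement at all times

The preceding attractor returns to the Mott state during each period. We now remove this feature by making the uniform loss act directly on distant pairs.

**Theorem 3.** *Assume Eq. (8), let $L$ be even, and let $\epsilon>0$ be small. There is an explicit periodic force with values $0,\pm F_{\max}$ whose attractor is, at every time, within $\epsilon$ of a state with $2^L$ equal Schmidt weights across the centre. In particular,*

$$E_{\mathcal N}(t)\ge\tfrac12\big[(1-\epsilon^2)2^L-1\big]\qquad\text{for all }t. \tag{10}$$

*The quantities $T$, $F_{\max}$ and $1/(\Gamma_1-\Gamma_0)$ are bounded by a polynomial in $L/\epsilon$.*

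*Proof. Step 1: an interaction echo.* Equation (5) implies $e^{-i\pi\hat V/U}=1$. Evolve with $\hat V\pm\hat B$ for a time $\delta_1$, and then with $\hat V$ alone for $\pi/U-\delta_1$. The result is

$$e^{i\delta_1\hat V}e^{-i\delta_1(\hat V\pm\hat B)}=e^{\mp i\delta_1\hat B}+O(L^4\delta_1^2).$$

Repetition implements a free swap layer on the entire Hilbert space, with error $O(L^4\delta_1)$ and duration $O(1/\delta_1)$. The same bounds hold for $e^{\mp itz\hat S}$ when $t=O(1/L)$. At intermediate times, the propagator follows the partially completed operation to the same accuracy, up to a factor $e^{-it'\hat V}$.

*Step 2: a Pauli algebra.* Let $\hat\Sigma$ consist of $L/2$ free swap layers. Put $\hat M_1=-2\hat S$ and $\hat M_2=\hat\Sigma^{-1}\hat M_1\hat\Sigma$. On one-atom states, Eq. (9) gives

$$M_1|r\rangle=|-r\rangle,\qquad\Sigma|r\rangle=(-i)^{L/2}\chi_r|r+L/2\rangle,$$

where $\chi_r=1$ if $r\bmod L\in(0,L/2)$ and $\chi_r=i$ otherwise. Set $\omega_r=+1$ in the first case and $\omega_r=-1$ in the second. Then

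$$M_2|r\rangle=\frac{\chi_r}{\chi_{-r}}|L-r\rangle=-i\omega_r|L-r\rangle .$$

Since $\omega_{-r}=-\omega_r$, the matrices $M_1$ and $M_2$ anticommute. Their product

$$M_3=iM_1M_2,\qquad M_3|r\rangle=\omega_r|r+L\rangle,$$

couples wells on mirror-image sites. Its second quantization satisfies $[\hat M_1,\hat M_2]=-2i\hat M_3$.

Use the pairs $(r,r+L)$ and the signs $\omega_r$ in Lemma 2. Then $\hat M_3=N-2\hat N'$, and the state fixed by the filter is the rainbow state

$$\Psi=\prod_{0<r<L}\frac{\hat d_r^\dagger+\omega_r\hat d_{r+L}^\dagger}{\sqrt2}\,|{\rm vac}\rangle. \tag{11}$$

*Step 3: the period.* For $\sigma L\le1$, take one period to implement

$$\hat C=e^{-i\Delta\sigma^2\hat V}\,e^{-i\sigma z\hat M_1}e^{-i\sigma z\hat M_2}e^{i\sigma z\hat M_1}e^{i\sigma z\hat M_2}.$$

Each $\hat M_2$ factor is an $\hat M_1$ factor conjugated by $\hat\Sigma$. The group-commutator expansion gives

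$$\hat C=e^{2i\sigma^2z^2N}\,e^{-i\Delta\sigma^2(\hat V+\zeta\hat N')}+O(L^3\sigma^3),\qquad\zeta=\frac{4z^2}\Delta. \tag{12}$$

Because ${\rm Im}\,\zeta=-8\gamma<0$, this is a short step of the filter for $\Psi$.

The period contains $2L$ swap layers and lasts a time $O(L/\delta_1)$. The echoes contribute an error $O(L^5\delta_1)$, and Lemma 1 contributes $O(L^5\delta/\delta_1)$. Choose $\delta_1$ of order $\sigma^3/L^2$ and $\delta$ of order $\delta_1^2$. Then Eq. (12) also holds for the actual reduced propagator.

Divide out the scalar in Eq. (12) and telescope over $n=\lceil t_0/(\Delta\sigma^2)\rceil$ periods. The result is $\mathcal F(n\Delta\sigma^2)+O(L^3\sigma)$. Take $\sigma$ to be a small multiple of $\epsilon/L^3$. Lemmas 2 and 3 give a unique attractor within $O(L^3\sigma)$ of $\Psi$, with $\Gamma_1-\Gamma_0\ge2\ln2/(nT)$. All resources are polynomial in $L/\epsilon$.

*Step 4: intermediate times.* The short pulses in $\hat C$ differ from the identity by $O(L\sigma)$. At any time, the attractor is therefore within $\epsilon$, up to a phase, of a state

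$$e^{-i\theta\hat X}e^{-it'\hat V}\hat\Sigma_{\rm part}\Psi,$$

where $\hat\Sigma_{\rm part}$ is a partially completed swap network. The first two factors act on single wells and do not affect the Schmidt weights.

A complete layer shifts $r$ and $r+L$ with equal amplitudes. The state thus remains a product of $L$ Bell pairs with real relative signs, each joining mirror-image sites. During a layer, only one bond crosses the centre. It joins the wells $(L-1)/2$ and $-(L+1)/2$, which form one of these pairs, and that pair is an eigenstate of the hopping on the bond. Every other bond acts within one half of the chain.

The Schmidt weights of $\hat\Sigma_{\rm part}\Psi$ therefore always equal $2^{-L}$. Equation (4) gives Eq. (10). ∎

**Initial states.** By Lemma 3, the basin contains every state whose overlap with $\Psi$ exceeds a constant times $\epsilon$. A mixed state $\hat\rho_0\ge p\,\hat1/D$ converges to accuracy $\epsilon$ within $O(L+\ln(1/p\epsilon))$ blocks of $n$ periods, since $D\le8^L$.

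**Imperfections.** Add any number-conserving perturbation whose norm has time integral $O(\epsilon)$. The integral is taken over one period in Theorem 2 and over $n$ periods in Theorem 3. This adds only $O(\epsilon)$ to the accumulated errors, so both conclusions persist with accuracy $O(\epsilon)$. This covers polynomially small $c_1$, unequal interactions, site-dependent loss and rounded pulses.

**Particle-number superselection.** Fixing the atom number in the left half of Eq. (11) at $L/2$ leaves $\binom L{L/2}$ equal Schmidt weights. The entanglement in that sector is still $L-O(\log L)$ ebits.

## IV. Conclusions

In the lossy two-band chain of Ref. [1], the determinant is the only constraint on the propagators that a periodic force can produce. Entangled attractors exist at every size $N,L\ge2$ and reach the largest entanglement the Hilbert space allows. With on-site dipole coupling, explicit forces achieve volume-law entanglement at polynomial cost. For even $L$, the Schmidt rank $2^L$ can be maintained throughout the period, compared with at most $2^{L/2}$ for the previously reported states.

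These results have definite limits. As in Ref. [1], the evolution is conditioned on no atom being lost, and the survival probability generally decreases exponentially with $N$ and time. Theorem 1 is not constructive. Theorems 2 and 3 require vanishing or polynomially small $c_1$, and the exponents in their resource bounds are large and unoptimized. The forces are strong, and we have not examined when the two-band truncation remains accurate in a real lattice. Apart from the consequences of Eq. (3), we make no claim about the pure cosine drive.

## References

[1] C. A. Parra-Murillo, M. H. Muñoz-Arias, J. Madroñero, and S. Wimberger, Phys. Rev. A **95**, 032125 (2017); arXiv:1611.06369.

[2] M. H. Muñoz-Arias, C. A. Parra-Murillo, J. Madroñero, and S. Wimberger, arXiv:1706.09567.

[3] S. Dutta and N. R. Cooper, Phys. Rev. Lett. **125**, 240404 (2020).

[4] A. Pocklington, Y.-X. Wang, Y. Yanay, and A. A. Clerk, Phys. Rev. B **105**, L140301 (2022).

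[5] J. Angeletti, S. Zippilli, and D. Vitali, arXiv:2212.05346.

[6] *Stable long-range multipartite entanglement from a single local pump*, arXiv:2612.48238.

[7] P. Barmettler, A. M. Rey, E. Demler, M. D. Lukin, I. Bloch, and V. Gritsev, Phys. Rev. A **78**, 012330 (2008).

[8] C. E. Creffield, Phys. Rev. Lett. **99**, 110501 (2007).

[9] H.-Y. Hu et al., arXiv:2508.19075.

[10] M. Oszmaniec and Z. Zimborás, Phys. Rev. Lett. **119**, 220502 (2017).

[11] Q. Zhang and B. Wu, arXiv:2506.18012; B. Barch and D. Lidar, arXiv:2506.03435.

[12] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[13] W. Fulton and J. Harris, *Representation Theory: A First Course* (Springer, 1991), Lectures 16–17.

[14] V. Jurdjevic and I. Kupka, Ann. Inst. Fourier **31**(4), 151 (1981).

[15] A. A. Agrachev and Yu. L. Sachkov, *Control Theory from the Geometric Viewpoint* (Springer, 2004), Chap. 8.

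[16] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, No. 950 (2009).

[17] B. Yang et al., Science **369**, 550 (2020).
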